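\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Vol{\mathrm{Vol}}

\begin{document}

\centerline{\large\bf Steiner trees in the randomly weighted complete graph}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Give the edges of the complete graph on $n$ vertices independent exponential weights of mean $n$. Bollob\'as, Gamarnik, Riordan and Sudakov proved that the lightest tree containing $k=o(n)$ given vertices has weight asymptotic to $(k-1)L$, where $L=\log(n/k)$. We determine the next two terms. When $k\to\infty$, the weight is $(k-1)L-(2k-4)\log L+(C_*+o(1))k$, with $C_*=1.7991\ldots$ given in terms of a zero of a Bessel function. When $k$ is fixed, we find the limit law. Both results come from counting the trees all of whose subtrees respect a linear barrier.
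\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model}

The edges of the complete graph on $\{1,\dots,n\}$ carry independent weights $\omega_e$, exponentially distributed with mean $n$. The weight $\omega(T)$ of a subgraph $T$ is the sum of the weights of its edges. For $2\le k\le n$, we call the vertices $1,\dots,k$ the terminals, and we put
\begin{equation}
W_{n,k}:=\min\{\omega(T):\ T\text{ is a subtree containing all the terminals}\}.
\end{equation}
A minimizer is called a Steiner tree. It is the cheapest network linking the terminals when the other vertices may be used as relays.

The two extreme cases are classical. For $k=n$ we have the minimum spanning tree, and Frieze \cite{Frieze} proved that $W_{n,n}/n\to\zeta(3)$. For $k=2$ we have a shortest path, and Janson \cite{Janson} proved that
\begin{equation}\label{janson}
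W_{n,2}-\log n\ \longrightarrow\ G_1+G_2-G_0\quad\text{in law}.
\end{equation}
Here and below, $G_0,G_1,\dots$ are independent and $\P(G_i\le y)=\exp(-e^{-y})$.

The Steiner tree has been studied with a bound on its depth in \cite{AFW}, and by the cavity method in \cite{Bayati}. The work closest to ours is that of Bollob\'as, Gamarnik, Riordan and Sudakov \cite{BGRS}. They showed that for $2\le k=o(n)$, with high probability,
\begin{equation}\label{bgrs}
W_{n,k}=(1+o(1))(k-1)L,\qquad L:=\log(n/k),
\end{equation}
and they asked what happens when $k$ is proportional to $n$. To our knowledge, no further term in (\ref{bgrs}) and no analogue of (\ref{janson}) has been found for $k\ge3$.

\subsection{Main results}

Let $J_0,J_1$ be the Bessel functions of the first kind, $j_0$ the first positive zero of $J_0$, and $\gamma$ Euler's constant. Set
\begin{equation}
\kappa:=j_0J_1(j_0)=1.2484\ldots,\qquad C_*:=1+\gamma+\log\kappa=1.7991\ldots
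\end{equation}

\begin{theorem}\label{main}
If $k\to\infty$ and $k/n\to0$, then
\begin{equation}
\frac{W_{n,k}-(k-1)L+(2k-4)\log L}{k}\ \longrightarrow\ C_*\quad\text{in probability}.
\end{equation}
\end{theorem}

No relation between $k$ and $n$ is assumed beyond these two conditions. A diagonal argument therefore gives three terms of the cost in the linear regime, at small density.

\begin{corollary}\label{linear}
For every $\varepsilon>0$,
\[
\lim_{\alpha\downarrow0}\limsup_{n\to\infty}\P\Big(\Big|\frac{W_{n,\lfloor\alpha n\rfloor}}{\alpha n}-\log\frac1\alpha+2\log\log\frac1\alpha-C_*\Big|>\varepsilon\Big)=0.
\]
\end{corollary}

To treat fixed $k$, we define numbers $V_r$ by inverting a power series:
\begin{equation}\label{defV}
z=\sqrt{2a}\,J_1(\sqrt{2a})\quad\Longleftrightarrow\quad a=\sum_{r\ge2}V_r\frac{z^{r-1}}{(r-1)!}.
\end{equation}
Thus $V_2=1$, $V_3=1/2$ and $V_4=5/8$.

\begin{theorem}\label{fixed}
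Fix $k\ge3$. As $n\to\infty$,
\[
W_{n,k}-(k-1)\log n+(2k-4)\log\log n\ \longrightarrow\ G_1+\dots+G_k-G_0-\log V_k
\]
in law.
\end{theorem}

\begin{remark}
For $k=2$ this formula is (\ref{janson}), so the whole range $k=o(n)$ is covered. We do not prove that $W_{n,\lfloor\alpha n\rfloor}/n$ converges for a fixed $\alpha\in(0,1)$. That question of \cite{BGRS} is not settled by Corollary \ref{linear}.
\end{remark}

\begin{remark}
Up to scaling, (\ref{defV}) is the inversion which generates the Weil--Petersson volumes of punctured spheres \cite{KMZ}. Hence $2^{k-2}(k-2)!\,V_k=1,1,5,61,\dots$ is the intersection number $\int\kappa_1^{k-2}$ on $\overline{\mathcal M}_{0,k+1}$. We shall not use this.
\end{remark}

Our method comes from Chen's study of increasing paths on $N$-ary trees \cite{Chen}, which builds on Roberts and Zhao \cite{RZ}. There the plain first moment misplaces the extinction time by $\log N$. Chen corrects it by comparing each path with a straight line. The probability of respecting this barrier is computed exactly, and the paths which cross it by much are shown to be too rare to matter. The second moment is then applied to the paths which respect it, and the first generations serve to multiply the starting points.

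We take the same steps for trees. Our barrier says that any $j$ terminals span a subtree of weight at least $(j-1)L$. Lighter subtrees reach only a vanishing share of the terminals, so a tree serving all of them cannot profit from these. The volume allowed by the barrier is $V_k$, and the neighbourhoods of the terminals play the part of the first generations. They account for $\log\kappa$ and for $\gamma$, respectively. Without these two corrections the first moment would suggest the constant $\log2-1$.

Barriers were used for light paths in this model by Ding \cite{Ding} and by Ding and Goswami \cite{DG}. The growth of balls around the terminals goes back to \cite{Janson,BGRS}. The flux that we use to describe the barrier is borrowed from parking on trees, see \cite{ACCH}.

Section \ref{s2} computes the barrier volume and gives the moment estimates. Theorem \ref{main} is proved in Section \ref{s3} and Theorem \ref{fixed} in Section \ref{s4}. An estimate on distances is left to Appendix \ref{app}.

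All limits are taken along a sequence of pairs $(n,k)$ with $L\to\infty$. The symbols $O_P$ and $o_P$ denote orders in probability. Positive constants are written $c_1,c_2,\dots$; they may depend on parameters declared to be fixed.

\section{Basic ideas of the Steiner trees}\label{s2}

\subsection{The generating function of the barrier volume}

A \emph{shape} with $r\ge2$ leaves is a tree whose leaves are labelled and whose other vertices, the \emph{junctions}, are unlabelled and have degree three. It has $2r-3$ edges. Given edge lengths $x=(x_e)$, let $|x|:=\sum_ex_e$. For a nonempty set $A$ of leaves, let $x(A)$ be the length of the subtree spanned by $A$. To a shape $\tau$ we associate the polytope
\begin{equation}
P_\tau:=\big\{x\ge0:\ |x|=r-1,\ x(A)\ge|A|-1\text{ for all }A\big\}.
\end{equation}
On a hyperplane $\{|x|=\text{const}\}$, $\Vol$ denotes the Lebesgue measure of the projection which forgets one coordinate. We write $f*g(s)=\int_0^sf(y)g(s-y)\,dy$.

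\begin{lemma}\label{volume}
\begin{itemize}
\item[(1)] The sum of $\Vol(P_\tau)$ over all shapes with leaves $1,\dots,r$ equals $V_r$.
\item[(2)] We have $\log(r!/V_r)=r\log\kappa+O(\log r)$.
\item[(3)] The function $f_*(y):=j_0J_1(j_0y)/y$ takes values in $(0,3)$ on $[0,1]$, and
\begin{equation}\label{fstar}
f_*(y)=\kappa+\frac12\int_y^1f_**f_*(s)\,ds,\qquad 0\le y\le1.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Root $\tau$ at the leaf $r$, placed on top, and let $e_0$ be the root edge. The \emph{flux} $y_e$ of an edge $e$ is the number of leaves below $e$, minus the total length of $e$ and of the edges below $e$. We claim that $x\ge0$ belongs to $P_\tau$ if and only if $y_{e_0}=0$ and
\begin{equation}\label{strip}
y_e\ge0\ \text{ for all }e,\qquad y_{e'}+y_{e''}\le1\ \text{ for all sibling edges }e',e''.
\end{equation}
The equation $y_{e_0}=0$ means $|x|=r-1$. If $x\in P_\tau$, we get the first inequality by taking for $A$ the leaves which are not below $e$. We get the second by taking the leaves below $e'$ or $e''$.

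Conversely, let $|A|\ge2$, and let $\Sigma\ge0$ be the total flux of the edges hanging down from the subtree spanned by $A$. If $r\in A$, then $|A|-x(A)=1+y_{e_0}-\Sigma$. Otherwise $|A|-x(A)=y_{e'}+y_{e''}-\Sigma$, where $e',e''$ lie just below the top of that subtree. In both cases $|A|-x(A)\le1$, which proves the claim.

For $y\in[0,1]$, let $j!\,f_j(y)$ be the total volume, over rooted shapes with $j$ leaves besides the root, of the lengths satisfying (\ref{strip}) and $y_{e_0}=y$. Then $f_1=1$. Splitting at the top junction shows that the formal series $f:=\sum_jz^jf_j$ satisfies
\[
f(y)=z+\frac12\int_y^1f*f(s)\,ds=a-\frac12\int_0^yf*f(s)\,ds,\qquad a:=f(0).
\]
The second expression determines $f$ from $a$. By the recursion for the Catalan numbers, its solution is
\begin{equation}\label{bessel}
f(y)=\sum_{i\ge0}\frac{(-1)^ia^{i+1}y^{2i}}{2^i\,i!\,(i+1)!}=\frac{\sqrt{2a}\,J_1(\sqrt{2a}\,y)}{y}.
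\end{equation}
Since $f(1)=z$, the series $a$ is the one in (\ref{defV}). This gives (1).

The series (\ref{bessel}) converges for every real $a$. Take $a=j_0^2/2<3$. As $j_0$ is smaller than the first positive zero of $J_1$, we obtain (3).

For (2), write (\ref{defV}) as $a=z\Phi(a)$. The product formula for $J_1$ gives $\Phi(a)=\prod_i(1-2a/j_{1,i}^2)^{-1}$, where the $j_{1,i}$ are its positive zeros. So $\Phi$ has positive coefficients. The derivative of $a/\Phi(a)$ is $J_0(\sqrt{2a})$. It vanishes at $a=j_0^2/2$, inside the disc of convergence of $\Phi$, and the critical value is $\kappa$. Under these conditions, \cite[Theorem VI.6]{FS} states that $[z^r]a\sim c_1\kappa^{-r}r^{-3/2}$.
\end{proof}

We also need trees whose total length is slightly below $r-1$, while all their proper subtrees still respect the barrier. For $0\le\Delta<1/2$, let
\[
P_\tau(\Delta):=(1-2\Delta)P_\tau+(\Delta,\dots,\Delta).
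\]
A proper subset $A$ of the leaves spans at least $2|A|-2$ edges. Hence every $x\in P_\tau(\Delta)$ satisfies
\begin{equation}\label{shrink}
|x|=r-1-\Delta,\qquad x(A)\ge|A|-1\ \text{ for all proper }A.
\end{equation}
Moreover $\Vol(P_\tau(\Delta))=(1-2\Delta)^{2r-4}\Vol(P_\tau)$.

\subsection{The neighbourhoods of the terminals}

We begin with a rough way of joining terminals. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{join}
There is a random variable $S=O_P(k)$ with the following property. For every partition of the terminals into $g$ classes, there are $g-1$ paths between terminals which connect all the classes and have total weight at most $(g-1)L+\sqrt{gS}$. In particular $\P(W_{n,k}\le2kL)\to1$.
\end{lemma}

Let $2\le m\le\lceil e^{\sqrt L}\rceil$ and $K:=km$. For $i=1,\dots,k$ in turn, we run Dijkstra's algorithm from terminal $i$, ignoring the other terminals and the balls already built. We stop when a ball $B_i$ of $m$ vertices has been found. Let $d(v)$ be the distance found for $v\in B_i$, and $t_i:=\max_{v\in B_i}d(v)$. The $K$ vertices of the balls are called \emph{ports}; the others are \emph{ordinary}.

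A ball of size $j$ grows at a rate between $j(1-K/n)$ and $j$. Thus
\begin{equation}\label{radius}
t_i^0\le t_i\le\frac{t_i^0}{1-K/n},\qquad t_i^0:=\sum_{j=1}^{m-1}\frac{E_{ij}}j,
\end{equation}
with independent standard exponential variables $E_{ij}$. The variable $t_i^0$ has the law of the maximum of $m-1$ such variables, and its variance is less than $2$. As $m\to\infty$, we have $\E t_i^0-\log m\to\gamma$, and $t_i^0-\log m\to G_i$ in law.

Consider an edge $e$ which does not have both ends in one ball. The exploration reveals only a lower bound $s_e\ge0$ for $\omega_e$. We have $s_e=0$ if both ends are ordinary, and $s_e=t_i-d(v)$ if $e$ joins $v\in B_i$ to an ordinary vertex. Given the exploration, the \emph{reduced weights} $\omega_e-s_e$ are independent and exponential with mean $n$.

Now contract each ball to one vertex, called a \emph{hub}, and keep the least reduced weight in each class of parallel edges. An edge with $0$, $1$ or $2$ hubs as ends then has rate $1/n$, $m/n$ or $m^2/n$. Let $\widehat W$ be the least weight of a tree containing all the hubs in this contracted graph. It is independent of $(t_i)$.

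\begin{lemma}\label{contract}
For fixed $m$, we have $W_{n,k}\ge\widehat W+\sum_{i=1}^kt_i-O_P(k/L)$.
\end{lemma}

\begin{proof}
Let $T$ be the Steiner tree. Its image in the contracted graph is connected. So $\widehat W$ is at most the reduced weight of the edges of $T$ which are not inside a ball.

Call $i$ exceptional if an edge of $T$ joins $B_i$ to another ball. If $i$ is not exceptional, follow $T$ from terminal $i$ towards another terminal, until $B_i$ is first left, say from $v$. The part inside $B_i$ weighs at least $d(v)$, and the exit edge is reduced by $t_i-d(v)$. These savings concern different edges for different $i$. Hence $\widehat W\le W_{n,k}-\sum t_i$, where the sum is over the non-exceptional $i$.

The expected number of edges between different balls with weight at most $L^3$ is at most $K^2L^3/n=km^2L^3e^{-L}$. By Lemma \ref{join}, $T$ has $O_P(k/L^2)$ edges of weight above $L^3$. So there are $O_P(k/L^2)$ exceptional indices. Since $\sum_it_i^2=O_P(k)$, their radii sum to $O_P(k/L)$ by the Cauchy--Schwarz inequality.
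\end{proof}

\subsection{The first moment}

In this subsection $m$ is fixed. A \emph{hub tree} is a subtree of the contracted graph whose leaves are hubs. We encode a hub tree $T$ containing exactly $j\ge2$ hubs as follows. At each hub which is not a leaf, add a pendant edge of length zero carrying its label. Split the vertices of degree above three into junctions joined by edges of length zero, using some fixed rule. Finally erase the vertices of degree two.

This gives a shape $\tau(T)$ with $j$ leaves. Each of its edges $e$ corresponds to a path of $T$, with $\ell_e\ge0$ edges and weight $x_e(T)$. A hub of degree $q$ creates $q-1$ edges with $\ell_e=0$, so
\begin{equation}\label{degrees}
\text{the degrees of the hubs in $T$ sum to at most }\ j+\#\{e:\ell_e=0\}\le3j.
\end{equation}
Let $\pi:=m\delta_0+\mathrm{Leb}$ on $[0,\infty)$. Call $T$ \emph{$\varepsilon$-light} if its weight is at most $(j-1-\varepsilon)L$.

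\begin{lemma}\label{first}
\begin{itemize}
\item[(1)] For $F\ge0$, summing over the hub trees with a given set of $j$ hubs,
\[
\E\sum_TF\big(\tau(T),x(T)\big)\le m^jn^{1-j}\sum_\tau\int F(\tau,x)\,e^{|x|}\prod_e\pi(dx_e).
\]
\item[(2)] Fix $\varepsilon>0$ and $r_0\ge2$. Let $N(\varepsilon,r_0)$ be the number of $\varepsilon$-light hub trees with between $2$ and $r_0$ hubs. Then $\E N(\varepsilon,r_0)\le kL^{c_2}e^{-\varepsilon L}$ for large $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\tau$ and $(\ell_e)$, with $\ell:=\sum_e\ell_e$, there are at most $n^{\ell+1-j}$ choices for the ordinary vertices. By (\ref{degrees}), the joint density of the $\ell$ weights is at most $n^{-\ell}m^{j+\#\{e:\ell_e=0\}}$. A path with $\ell_e\ge1$ edges contributes $x_e^{\ell_e-1}dx_e/(\ell_e-1)!$. Summing over the $\ell_e$ gives (1).

For (2), there are at most $k^j$ sets of $j$ hubs, and $k^jn^{1-j}=ke^{-(j-1)L}$. The integral in (1) is at most $e^{(j-1-\varepsilon)L}(m+jL)^{2j-3}$.
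\end{proof}

\subsection{Typical trees and the second moment}\label{typical}

In this subsection we use large balls:
\[
m:=\lceil e^{\sqrt L}\rceil,\qquad \Lambda:=\log(n/K)=L-\log m,\qquad 3\le r\le(\log L)^4.
\]
Note that $L^{cr}=o(m)$ for every constant $c$. All weights are reduced weights, and the balls are not contracted.

A \emph{piece} is a tree with at most $L^2$ edges, whose leaves are $r$ ports and whose other vertices are ordinary and have degree two or three. Erasing the vertices of degree two gives a shape $\tau$ and lengths $x$. The piece is \emph{good} if $x/\Lambda\in P_\tau(\Delta)$ for some $\Delta\in[0,L^{-1/3}]$.

Suppose that a piece of weight $w$ has its leaves in distinct balls $B_i$, $i\in I$. Adding the shortest paths inside these balls, we see that
\begin{equation}\label{lift}
\text{the terminals in $I$ can be connected with true weight at most }\ w+\sum_{i\in I}t_i.
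\end{equation}

Let $X(w)$ be the number of good pieces of weight at most $w$. Let $X_2(w)$ be the number of ordered pairs of distinct such pieces which have a common vertex. Put
\begin{equation}\label{mu}
\mu(w):=\frac{K^r}{r!}\,n^{1-r}\,V_r\,L^{2r-4}e^{w}.
\end{equation}

\begin{lemma}\label{second}
The following hold uniformly for $(r-1)\Lambda-2\sqrt L\le w\le(r-1)\Lambda$.
\begin{itemize}
\item[(1)] The expected number of good pieces of weight at most $w$ with a given set of leaves is $(1+o(1))n^{1-r}V_rL^{2r-4}e^w$. Hence $\E X(w)=(1+o(1))\mu(w)$.
\item[(2)] $\E X_2(w)\le\mu(w)^2L^{c_3r}/K$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix the leaves, the shape, and path lengths $\ell_e\ge1$ with sum $\ell\le L^2$. There are $(1+o(1))n^{\ell+1-r}$ such pieces. For each of them, the density of $x$ on $\{|x|\le rL\}$ is $(1+o(1))n^{-\ell}\prod_ex_e^{\ell_e-1}/(\ell_e-1)!$. Summing over the $\ell_e$ gives $(1+o(1))n^{1-r}e^{|x|}$, because a Poisson variable of mean at most $rL$ is below $L^2-2r$ with probability $1-o(1)$.

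By Lemma \ref{volume}, the good lengths with $|x|=(r-1-\Delta)\Lambda$ have total volume
\[
\Lambda^{2r-4}(1-2\Delta)^{2r-4}V_r=(1+o(1))L^{2r-4}V_r.
\]
Integrating over $|x|$ from $(r-1-L^{-1/3})\Lambda$ to $w$ gives (1).

For (2), fix a piece $T$ and condition on its weights, assuming that it is good. Let $T'\ne T$ be a piece meeting $T$. Their common vertices and edges form a forest $H$ with $q\ge1$ components, containing $r'$ ports in all. No component contains all the ports of $T$, since otherwise $T'=T$. Applying (\ref{shrink}) to each component shows that the weight of $H$ is at least $(r'-q)\Lambda$.

Let $\ell$ be the number of edges of $T'$ outside $H$. Their weights are independent of those of $T$. So the conditional probability that $T'$ weighs at most $w$ is at most
\begin{equation}\label{condprob}
n^{-\ell}\exp\{w-(r'-q)\Lambda\}.
\end{equation}
The tree $T'$ has $\ell+1-q$ vertices outside $T$, of which $r-r'$ are ports. They can be chosen in at most
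\begin{equation}\label{names}
K^{r-r'}n^{\ell+1-q-(r-r')}
\end{equation}
ways. As $e^\Lambda=n/K$, the product of (\ref{condprob}) and (\ref{names}) equals $K^{r-q}n^{1-r}e^w$. By Lemma \ref{volume}(2), this is at most $c_4^r\mu(w)K^{-q}$.

It remains to count the patterns in which $T'$ can meet $T$. Mark the leaves and junctions of $T'$, and the vertices of $H$ incident to an edge of $T'$ outside $H$. Contracting the components of $H$ in $T'$ leaves a tree with at most $r$ leaves, so their degrees sum to at most $r+2q$. Hence at most $3r+2q$ vertices are marked. They cut $T'$ into segments. Each segment is either a path of $T$, determined by its ends, or has no edge and no inner vertex in $T$.

Up to the names of the vertices outside $T$, the tree $T'$ is therefore determined by three things: a tree on the marked vertices; the location of each marked vertex (a given vertex of $T$, a new port, or a new ordinary vertex); and the type and length of each segment. Pieces have at most $L^2$ edges, so there are at most $L^{c_5(r+q)}$ patterns. The conditional expected number of $T'$ is thus at most
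\[
\sum_{q\ge1}L^{c_5(r+q)}c_4^r\mu(w)K^{-q}\le\mu(w)L^{c_6r}/K.
\]
Summing over $T$ and using (1) gives (2).
\end{proof}

When $k$ is small, one piece is enough. Take $r=k$, and let $\widetilde W$ be the least weight of a good piece with one leaf in each ball (infinite if there is none). Put
\begin{equation}\label{wm}
w_m(s):=(k-1)\log n-(2k-4)\log L-k\log m-\log V_k+s.
\end{equation}

\begin{lemma}\label{poisson}
Let $3\le k\le(\log L)^4$, and let $s$ be either fixed or equal to $\log k$. Then $\P(\widetilde W>w_m(s))=\exp(-e^s)+o(1)$.
\end{lemma}

\begin{proof}
We have $w_m(s)=(k-1)\Lambda-\sqrt L+O(k\log L)$, so Lemma \ref{second} applies. Let $Y=\sum_TI_T$ count the good pieces of weight at most $w_m(s)$ with one leaf in each ball. There are $m^k$ possible sets of leaves, so $\E Y=(1+o(1))e^s$.

Write $T\sim T'$ if the two pieces share an edge, including the case $T=T'$. Each $I_T$ is independent of the family of all $I_{T'}$ with $T'\not\sim T$. In this situation the Chen--Stein bound \cite[Theorem 1]{AGG} states that
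\[
|\P(Y=0)-e^{-\E Y}|\le\sum_{T\sim T'}\E I_T\,\E I_{T'}+\sum_{T\sim T',\,T\ne T'}\E[I_TI_{T'}].
\]
Every edge of a piece has an ordinary end. By symmetry between the ordinary vertices, the first sum is $O(L^4(\E Y)^2/n)=o(1)$. Since $\mu(w_m(s))=e^sk^k/k!$, the second is at most $e^{2s+2k}L^{c_3k}/m=o(1)$.
\end{proof}

\section{Asymptotic behavior of $W_{n,k}$: Proof of Theorem \ref{main}}\label{s3}

\subsection{The lower bound}

Fix $m\ge2$ and $\varepsilon\in(0,1)$, and put
\[
w:=(k-1)L-(2k-4)\log L+k(1+\log\kappa-\log m-4\varepsilon).
\]
We shall show that $\P(\widehat W\le w)\to0$. This suffices. Indeed, $\frac1k\sum_it_i^0\to\E t_1^0$ in probability, and $\E t_1^0-\log m\to\gamma$ as $m\to\infty$. So Lemma \ref{contract} gives the lower bound when $m\to\infty$ and $\varepsilon\to0$.

Let $h:=1+\varepsilon$. Consider a shape with $k$ leaves, rooted at the leaf $k$, with root edge $e_0$ and rescaled lengths $\xi_e=x_e/L$. Working upwards, we define a flux which is forced to stay in $[0,h]$.
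\begin{itemize}
\item A leaf $v$ other than the root has $\phi_v=1$.
\item An edge $e\ne e_0$ with lower end $v$ transmits $\psi_e=(\phi_v-\xi_e)^+$ and has deficit $D_e=(\xi_e-\phi_v)^+$.
\item A junction $v$ above the edges $e',e''$ has $\phi_v=\psi_{e'}+\psi_{e''}$ if this sum is at most $h$. Otherwise $\phi_v=0$, and we say that there is a \emph{reset} at $v$.
\end{itemize}
Let $R$ be the number of resets and $D:=\sum_{e\ne e_0}D_e$. We have $\xi_e=\phi_v-\psi_e+D_e$, and at most $2h\le4$ units of flux arrive at any junction. Summing over the edges, we get
\begin{equation}\label{deficit}
D\le4(R+1)\quad\text{whenever}\quad\sum_{e\ne e_0}\xi_e\le k-1.
\end{equation}

Resets are rare in an actual hub tree $T$. Starting from a reset, descend through all the edges with $\psi_e>0$, and let $A$ be the set of leaves reached. The edges used form the subtree spanned by $A$, and the flux arriving at the reset is $|A|-\xi(A)>1+\varepsilon$. So $A$ spans an $\varepsilon$-light hub tree inside $T$. Different resets give edge-disjoint trees. By (\ref{degrees}), at most $3k/r_0$ of them contain more than $r_0$ hubs. Hence $R\le N(\varepsilon,r_0)+3k/r_0$. By Lemma \ref{first}(2), for every fixed $\delta>0$,
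\begin{equation}\label{few}
\P\big(R\le\delta k\text{ for every hub tree containing all the hubs}\big)\to1.
\end{equation}

The next lemma says that resets and deficits, once penalized, add little to the barrier volume. Let $z:=\kappa h^{-3}$ and $\widehat\pi:=\frac mL\delta_0+\mathrm{Leb}$.

\begin{lemma}\label{penal}
There is $\lambda=\lambda(\varepsilon)>1$ such that, for large $L$ and all $k\ge3$,
\[
\sum_\tau\int\lambda^{-R}e^{-\lambda D}\prod_{e\ne e_0}\widehat\pi(d\xi_e)\le3\,(k-1)!\,z^{1-k}.
\]
\end{lemma}

\begin{proof}
Give a rooted shape with $j$ leaves besides the root the weight $z^j/j!$, multiplied by $\lambda^{-R}e^{-\lambda D}$. Sum over all shapes of height at most $i$, and integrate the lengths. Let $\rho_i$ be the resulting measure of the flux at the lower end of the root edge. Let $\nu_i$ be the measure of the flux transmitted by that edge, when its length is also integrated and its deficit penalized. Writing $\|\cdot\|$ for the total mass, we have $\nu_0=0$ and
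\begin{align*}
\rho_{i+1}&=z\delta_1+\tfrac12(\nu_i*\nu_i)\big|_{[0,h]}+\tfrac1{2\lambda}(\nu_i*\nu_i)\big((h,2h]\big)\,\delta_0,\\
\nu_{i+1}&=\rho_{i+1}([y,h])\,dy+\tfrac mL\,\rho_{i+1}+\tfrac1\lambda\|\rho_{i+1}\|\,\delta_0 .
\end{align*}
It is enough to prove that $\|\rho_i\|\le3$ for all $i$.

Let $f(y):=h^{-2}f_*(y/h)$ on $[0,h]$ and $\sigma:=\kappa h^{-2}-z>0$. By Lemma \ref{volume}(3), we have $f\le3$, $\int f\le3$ and
\begin{equation}\label{super}
f(y)=z+\sigma+\frac12\int_y^hf*f(s)\,ds.
\end{equation}
Take $\lambda:=48/\sigma$. We show by induction that $\nu_i\le f\,dy+\beta_i$ for some measure $\beta_i$ of mass at most $\sigma/8$.

If this holds for $i$, then $\|\nu_i\|\le4$ and
\[
\rho_{i+1}\le z\delta_1+\tfrac12f*f(y)\,1_{[0,h]}(y)\,dy+\beta',\qquad \|\beta'\|\le4\cdot\frac\sigma8+\frac8\lambda\le\sigma.
\]
By (\ref{super}), $\rho_{i+1}([y,h])\le f(y)$ for all $y$. In particular $\|\rho_{i+1}\|\le3$. The last two terms of $\nu_{i+1}$ then have mass at most $3m/L+\sigma/16$, which is at most $\sigma/8$ for large $L$. This completes the induction.
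\end{proof}

We apply Lemma \ref{first}(1) to the indicator of $\{|x|\le w,\ R\le\delta k\}$. Integrating $e^{|x|}$ over the length of the root edge gives at most $(m+1)e^w$. Rescaling the other lengths gives a factor $L^{2k-4}$. Since $w\le(k-1)L$ for large $L$, (\ref{deficit}) shows that the indicator is at most
\[
\lambda^{\delta k}e^{4\lambda(\delta k+1)}\cdot\lambda^{-R}e^{-\lambda D}.
\]
By (\ref{few}) and Lemma \ref{penal},
\[
\P(\widehat W\le w)\le o(1)+3(m+1)\,m^kn^{1-k}e^wL^{2k-4}(k-1)!\,z^{1-k}\lambda^{\delta k}e^{4\lambda(\delta k+1)}.
\]
Now $n^{1-k}e^{(k-1)L}(k-1)!=e^{-k+O(\log k)}$ and $z^{-1}\le e^{3\varepsilon}/\kappa$. So the last term is at most
\[
\exp\big\{-\varepsilon k+\delta k(\log\lambda+4\lambda)+O(\log k)\big\}.
\]
It tends to zero if $\delta$ is small enough. The lower bound is proved.

\subsection{The upper bound}

We work in the setting of Section \ref{typical}. By (\ref{radius}),
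\begin{equation}\label{lln}
\sum_{i=1}^k(t_i-\log m-\gamma)=o_P(k),\qquad\sum_{i=1}^k(t_i-\log m-\gamma)^2=O_P(k).
\end{equation}
Passing to subsequences, we may treat two ranges of $k$ separately.

Suppose first that $k\le(\log L)^4$. By (\ref{lift}) and Lemma \ref{poisson}, with high probability $W_{n,k}\le w_m(\log k)+\sum_it_i$. Lemma \ref{volume}(2) and Stirling's formula give
\[
(k-1)\log n-\log V_k=(k-1)L+k(1+\log\kappa)+O(\log k).
\]
Together with (\ref{lln}), this is the required bound.

Suppose now that $k>(\log L)^4$. We shall cover most terminals greedily by good pieces with $r:=\lfloor(\log L)^2\rfloor$ leaves. Fix $\varepsilon\in(0,1)$, and let $p:=\lceil\frac3{2\varepsilon}\log\log L\rceil$. For $1\le j\le p$, define
\[
M_j:=\lceil ke^{(j+1)\varepsilon r}\rceil\le kL^r,
\]
and define $w_j$ by $\mu(w_j)=2M_j$. By (\ref{mu}) and Lemma \ref{volume}(2), and since $\log L=o(r)$,
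\begin{equation}\label{wj}
w_j=(r-1)L+r\big[(j+1)\varepsilon-\log m-2\log L+\log\kappa+o(1)\big],
\end{equation}
uniformly in $j$. These values lie in the range of Lemma \ref{second}.

\medskip\noindent\emph{A supply of disjoint pieces.} Pieces without a common edge have independent weights. So Lemma \ref{second} gives
\[
\mathrm{Var}\,X(w_j)\le\E X(w_j)+\E X_2(w_j)=O(M_j),\qquad \E X_2(w_p)=o(k).
\]
Note that $\sum_j1/M_j\to0$. By the inequalities of Chebyshev and Markov, with high probability $X(w_j)\ge\frac32M_j$ for all $j$, and $X_2(w_p)\le k/2$.

Among the good pieces of weight at most $w_p$, discard those which meet another one. List the remaining ones by increasing weight. They are disjoint, and for each $j$ the first $M_j$ of them have weight at most $w_j$.

\medskip\noindent\emph{The greedy selection.} Number the ports in a uniformly random order. The reduced weights, indexed by these numbers, are independent of the partition of the numbers into balls, and that partition is uniform. We may therefore condition on the list and reveal the balls of its ports one at a time.

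Go through the first $M_p$ pieces of the list. Accept a piece if its leaves lie in $r$ distinct balls which are not yet covered, and then declare these balls covered. Let $u$ be the current number of uncovered balls. Stop as soon as $u\le ke^{-p\varepsilon}$.

Before stopping, $u\ge e^{-1}k(\log L)^{-3/2}$, so $r=o(u)$. At most $rM_p=o(um)$ ports are ever revealed. Given the past, the next piece is therefore accepted with probability at least
\[
\Big(\frac{(u-r)m-rM_p}{K}\Big)^r=\Big(\frac uk\Big)^re^{-o(r)}.
\]
So the expected number of pieces examined while $u>ke^{-j\varepsilon}$ is at most $ke^{j\varepsilon r+o(r)}$. By Markov's inequality, with probability $1-pe^{-\varepsilon r+o(r)}=1-o(1)$, this number is less than $M_j$ for every $j\le p$.

On this event the procedure reaches $u\le ke^{-p\varepsilon}$. Moreover, a piece accepted when $e^{-j\varepsilon}<u/k\le e^{-(j-1)\varepsilon}$ weighs at most $w_j$. By (\ref{wj}), its weight is at most
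\begin{equation}\label{cost}
(r-1)L+r\big[\log(k/u)-\log m-2\log L+\log\kappa+2\varepsilon+o(1)\big].
\end{equation}

\medskip\noindent\emph{The total weight.} Let $g$ pieces be accepted, and let $u_0=k-gr$ balls remain uncovered. Then $g\le k/r$ and $u_0\le k(\log L)^{-3/2}$. Acceptances occur at $u=k,k-r,\dots$, so the terms $r\log(k/u)$ in (\ref{cost}) sum to at most
\[
\int_0^k\log(k/u)\,du=k.
\]
By (\ref{lln}) and the Cauchy--Schwarz inequality, the radii of the covered balls sum to $gr(\log m+\gamma)+o_P(k)$.

By (\ref{lift}), the accepted pieces group the terminals into $g+u_0=o(k)$ connected classes. Lemma \ref{join} joins these classes with weight at most $(g+u_0-1)L+o_P(k)$. We add up these contributions, using $g(r-1)+g+u_0-1=k-1$ and $u_0\log L=o(k)$. With high probability,
\[
W_{n,k}\le(k-1)L-2k\log L+k(1+\gamma+\log\kappa+2\varepsilon)+o_P(k).
\]
As $\varepsilon$ is arbitrary, Theorem \ref{main} follows.\qed

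\section{The limit law for fixed $k$: Proof of Theorem \ref{fixed}}\label{s4}

Now $k\ge3$ is fixed, so $\log L=\log\log n+o(1)$. Write
\[
Z_n:=W_{n,k}-(k-1)\log n+(2k-4)\log L+\log V_k,\qquad Z:=G_1+\dots+G_k-G_0.
\]
We must show that $Z_n\to Z$ in law. Observe that $\P(-G_0>s)=\exp(-e^s)$.

\subsection{The upper bound}

Take $m=\lceil e^{\sqrt L}\rceil$. By (\ref{lift}) and (\ref{wm}),
\[
Z_n\le\sum_{i=1}^k(t_i-\log m)+\big(\widetilde W-w_m(0)\big).
\]
The terms on the right are independent. By (\ref{radius}) and Lemma \ref{poisson}, their sum converges in law to $Z$. Hence $\liminf\P(Z_n\le y)\ge\P(Z\le y)$ for every $y$.

\subsection{The lower bound}

Fix $m\ge2$ and $s\in\mathbb R$, and let $w:=w_m(s)$. For large $n$ we have $w\le(k-1)L$. We claim that
\begin{equation}\label{claim}
\liminf_{n\to\infty}\P(\widehat W>w)\ge\exp(-e^s).
\end{equation}

Fix $\varepsilon\in(0,1)$, and let $\mathcal B:=\{N(\varepsilon,k)=0\}$. By Lemma \ref{first}(2), $\P(\mathcal B)\to1$. Let $T_1,T_2,\dots$ be the finitely many hub trees which contain all the hubs and have at most $L^2$ edges. The larger ones can be ignored. Indeed, by the count in Lemma \ref{first}, the expected number of them with weight at most $w$ is at most $c_7\sum_{\ell>L^2}\ell^{2k}(kL)^\ell/\ell!=o(1)$.

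Let $\mathcal A_i$ be the event that $T_i$ has weight at most $w$ and satisfies $x(A)\ge(|A|-1-\varepsilon)L$ for all $A$. On $\mathcal B$, the second condition holds automatically. Put $p_i:=\P(\mathcal A_i)$. Then $\max_ip_i\le m^2w/n\to0$.

We bound $\sum_ip_i$ by Lemma \ref{first}(1). The terms of $\prod_e\pi(dx_e)$ containing an atom contribute $O(e^wL^{2k-5})$ to the integral. In the remaining term, $x/L$ lies in the compact set
\[
\big\{\xi\ge0:\ |\xi|\le k-1,\ \xi(A)\ge|A|-1-\varepsilon\text{ for all }A\big\}.
\]
As $\varepsilon\downarrow0$, these sets decrease to $P_\tau$, and so do their projections forgetting one coordinate. Integrating $e^{|x|}$ over that coordinate gives at most $e^w$. By Lemma \ref{volume}(1) and (\ref{wm}), it follows that
\begin{equation}\label{sump}
\limsup_{n\to\infty}\sum_ip_i\le e^s(1+\eta(\varepsilon)),\qquad\text{where }\eta(\varepsilon)\to0\text{ as }\varepsilon\to0.
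\end{equation}

The events $\mathcal A_i$ are not monotone, so Harris' inequality does not apply directly. We argue one tree at a time instead. Let $\mathcal E_i$ be the event that $\mathcal B$ holds and that $T_1,\dots,T_i$ all weigh more than $w$. It is increasing in the weights.

Let $\mathcal E'_{i-1}\supset\mathcal E_{i-1}$ be the event that $\mathcal E_{i-1}$ holds once the weights on $T_i$ are replaced by $+\infty$. It is independent of $\mathcal A_i$. On $\mathcal E'_{i-1}\setminus\mathcal E_{i-1}$, some edge of $T_i$ weighs at most $kL$. This has probability at most $\theta_n:=km^2L^3/n$. Therefore
\[
\P(\mathcal E_{i-1})-\P(\mathcal E_i)\le\P(\mathcal A_i\cap\mathcal E'_{i-1})\le p_i\big(\P(\mathcal E_{i-1})+\theta_n\big).
\]
In other words, $\P(\mathcal E_i)+\theta_n\ge(1-p_i)(\P(\mathcal E_{i-1})+\theta_n)$. By induction,
\[
\P(\widehat W>w)\ge\P(\mathcal B)\prod_i(1-p_i)-o(1).
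\]
Using (\ref{sump}) and letting $\varepsilon\to0$, we obtain (\ref{claim}).

By Lemma \ref{contract}, $Z_n\ge\sum_i(t_i^0-\log m)+\widehat W-w_m(0)-o_P(1)$. Since $\widehat W$ is independent of the radii, (\ref{claim}) gives
\[
\limsup_{n\to\infty}\P(Z_n\le y)\le\P\Big(\sum_{i=1}^k(t_i^0-\log m)-G_0\le y\Big),
\]
with $G_0$ independent of the $t_i^0$. As $m\to\infty$, the right-hand side tends to $\P(Z\le y)$. This proves Theorem \ref{fixed}.\qed

\appendix
\section{Distances between the terminals}\label{app}

\begin{proof}[Proof of Lemma \ref{join}]
For $2\le i\le k$, join terminal $i$ by a shortest path to the nearest of the terminals $1,\dots,i-1$, and let $d_i$ be the weight of this path. These $k-1$ links form a tree on the terminals. Given a partition into $g$ classes, some $g-1$ of the links therefore connect all the classes. By the Cauchy--Schwarz inequality, their total weight is at most $(g-1)L+\sqrt{gS}$, where
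\[
S:=\sum_{i=2}^k\big((d_i-L)^+\big)^2.
\]
It remains to show that $\E S=O(k)$.

Run Dijkstra's algorithm from $i$ in the whole graph. The other vertices are found in a uniformly random order. Independently of this order, the $j$-th waiting time is exponential with mean $\frac n{j(n-j)}=\frac1j+\frac1{n-j}$. Let $\varrho_i$ be the rank at which one of $1,\dots,i-1$ is first found. Given $\varrho_i$, the variable $d_i$ has variance less than $7$ and mean at most
\[
2+\log\varrho_i+\log\frac n{n-\varrho_i}=L+2+\log\frac ki+\log\frac{i\varrho_i}n+\log\frac n{n-\varrho_i}.
\]
Since $\E\varrho_i=n/i$, we have $\P(\log(i\varrho_i/n)>s)\le e^{-s}$. Also $\varrho_i$ is stochastically smaller than a uniform variable on $\{1,\dots,n-1\}$, so $\P(\log\frac n{n-\varrho_i}>s)\le2e^{-s}$. Hence
\[
\E\big((d_i-L)^+\big)^2\le c_8\big(1+\log^2(k/i)\big),
\]
and the sum over $i$ is $O(k)$.
\end{proof}

\end{document}
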